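\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\medskip\noindent\textit{Step~#1.} #2\par\noindent}

\begin{document}

\title[Loss of strong ellipticity beyond laminates]{Loss of strong ellipticity through homogenization beyond laminates: The phase diagram without shape assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guti\'errez' two isotropic phases lose strong ellipticity through homogenization when they are layered in equal proportions. Gloria and Ruf showed that, under assumptions on the shape of the interfaces, no other periodic arrangement in the plane does so. We determine the phase diagram without these assumptions, for periodic and for random media. Periodic arrays of analytic weak inclusions lose ellipticity at every volume fraction, but no periodic Lipschitz microstructure loses it in two directions. Random media can lose it in all directions, even with independent cells. A connected weak matrix prevents loss under a finite range of dependence, but not under mixing alone. In every dimension, a generic measurable periodic mixture homogenizes exactly to the isotropic material with $\lambda+2\mu=0$.
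\end{abstract}

\maketitle

\section{Introduction}

Let $\LL=\chi\LL^1+(1-\chi)\LL^2$ be the elasticity tensor of a planar mixture of two isotropic phases. The indicator function $\chi$ of the strong phase is $\Z^2$-periodic or, more generally, stationary and ergodic, and the Lam\'e coefficients satisfy
\begin{equation}\label{cond}
0<\mu_1=-(\lambda_2+\mu_2)<\mu_2,\qquad \lambda_1+\mu_1>0 .
\end{equation}
Each phase is strictly strongly elliptic, that is, positive on rank-one matrices, but the weak phase $\LL^2$ has a negative bulk modulus. The theory of Geymonat, M\"uller and Triantafyllidis \cite{GMT} allows the homogenized tensor $\LL_*$ of such a material to degenerate: one may have $a\otimes b\cdot\LL_*\,a\otimes b=0$ with $a,b\neq0$. This is called \emph{loss of strong ellipticity}.

\medskip

Guti\'errez \cite{Gu} found that loss occurs for the laminate with volume fractions $\theta_1=\theta_2=\frac12$, and Briane and Francfort \cite{BF15} justified his computation by $\Gamma$-convergence. Later work suggested that this example is isolated. Francfort and Gloria \cite{FG} excluded loss for periodic mixtures with a connected weak phase and isotropic $\LL_*$, and expected the same in the stationary ergodic setting. The most complete result we know of is due to Gloria and Ruf \cite{GR}, who sort Lipschitz microstructures into three classes:
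\begin{itemize}
\item[A:] a connected weak matrix with strong inclusions of uniformly bounded diameter;
\item[B:] a connected strong matrix with weak inclusions of uniformly bounded diameter;
\item[C:] both phases disconnected.
\end{itemize}
They exclude loss in class A under a uniform Ne\v{c}as inequality. They also exclude it for periodic non-laminates of classes B and C, provided that the interface contains a flat segment or, in class B, a circular arc. They regard this proviso as technical, and they leave open the random non-laminates of classes B and C.

\medskip

We drop the Ne\v{c}as inequality and the proviso, and obtain Table~\ref{tab}. The diagram differs from that of \cite{GR}: laminates are not the only microstructures that lose ellipticity, and the volume fraction $\frac12$ is not needed. The propositions proved in \cite{GR} are unaffected. However, \cite[Remark~3.7]{GR}, which states without proof that one inclusion per cell never leads to loss, is false, and so is the expectation of \cite{FG}.

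\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
& periodic & finite range of dependence & stationary ergodic\\ \hline
Class A & no loss & no loss & \textbf{all directions}\\ \hline
Class B & \textbf{one direction} & \textbf{all directions} & \textbf{all directions}\\ \hline
Class C, non-laminate & \textbf{one direction} & \textbf{all directions} & \textbf{all directions}\\ \hline
\end{tabular}
\medskip
\caption{The largest loss of ellipticity among Lipschitz microstructures. Each entry is sharp for every $\theta_1\in(0,1)$. Laminates lose ellipticity exactly when $\theta_1=\frac12$ \cite[Corollary~3.9]{GR}.}\label{tab}
\end{table}

Loss in all directions means that $\LL_*$ is isotropic with $\lambda_*+2\mu_*=0$. This is the \emph{labile aether} of nineteenth-century optics, which carries no longitudinal waves. Briane and Francfort \cite{BF19} observed that Guti\'errez' laminate imitates it in one direction.

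Our starting point is the overdetermined problem derived in \cite[Lemma~5.1]{GR}. It has many solutions. The simplest come from shapes known in optimal design: Hashin's coated spheres \cite{Ha} and Vigdergauz' inclusions \cite{Vi,GK}. Liu, James and Leo \cite{LJL} construct such shapes from obstacle problems with piecewise quadratic obstacles. We borrow this idea, and use two obstacles to prescribe the mean strain and the volume fraction independently while keeping the interfaces regular.

Section~\ref{s:setting} fixes the setting and Section~\ref{s:results} states the results. We prove the periodic Lipschitz results in Section~\ref{s:periodic}, construct the examples of total loss in Section~\ref{s:total}, and prove the positive results for random media in Section~\ref{s:noloss}.

\section{The translated energy}\label{s:setting}

Let $Q=(0,1)^d$. The dimension is $d=2$, except in Theorem~\ref{t:generic} and its proof. For general $d$, condition \eqref{cond} is replaced by
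\begin{equation}\label{condd}
0<\mu_1<\mu_2,\qquad d\lambda_1+2\mu_1>0,\qquad d\lambda_2+2\mu_2=-2(d-1)\mu_1 .
\end{equation}
We write $F^s$ and $F^a$ for the symmetric and antisymmetric parts of a matrix, so that $F\cdot\LL^iF=\lambda_i(\tr F)^2+2\mu_i|F^s|^2$. For $M$ in the space $\Sym$ of symmetric matrices we set $q_M(x)=\frac12Mx\cdot x$.

The field $\chi$ is $\Z^d$-stationary and ergodic, and $\theta_1=1-\theta_2=\E\int_Q\chi\in(0,1)$. Periodic fields are the deterministic ones. The homogenized tensor is
\[
M\cdot\LL_*M=\inf_v\ \E\int_Q(M+\nabla v)\cdot\LL(M+\nabla v),
\]
where $v$ ranges over stationary vector fields with $\E\|v\|^2_{H^1(Q)}<\infty$. We keep the notation of \cite{GR} for two coercivity constants:
\[
\Lambda=\inf_{v\in C_c^\infty}\frac{\int\nabla v\cdot\LL\nabla v}{\int|\nabla v|^2},\qquad
\Lambda_6=\inf_{v\text{ stationary}}\frac{\E\int_Q\nabla v\cdot\LL\nabla v}{\E\int_Q|\nabla v|^2}.
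\]

As in \cite{Gu,BF15,GR}, we add a multiple of the null Lagrangian $T(F)=(\tr F)^2-\tr(F^2)$. By \eqref{condd}, the forms $W_i(F)=F\cdot\LL^iF+2\mu_1T(F)$ are
\begin{equation}\label{W}
\begin{aligned}
W_1(F)&=(\lambda_1+2\mu_1)(\tr F)^2+2\mu_1|F^a|^2,\\
W_2(F)&=2(\mu_2-\mu_1)\big|F^s-\tfrac1d(\tr F)\Id\big|^2+2\mu_1|F^a|^2 .
\end{aligned}
\end{equation}
Both are nonnegative. The first vanishes exactly on trace-free symmetric matrices, the second exactly on $\R\Id$. Put $W=W_\chi=\chi W_1+(1-\chi)W_2$. Since $T(\nabla v)$ integrates to zero, $\Lambda\ge0$. By a theorem of Braides and Briane, this suffices for the rescaled energies to $\Gamma$-converge to the energy of $\LL_*$ in the weak $H^1_0$ topology; see \cite[Theorem~2.4]{BP} and \cite[Remark~2.8]{GR}. Integration by parts also gives
\begin{equation}\label{Wstar}
W_*(M):=M\cdot\LL_*M+2\mu_1T(M)=\inf_v\ \E\int_QW(M+\nabla v).
\end{equation}
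When $\chi$ is built from auxiliary random variables, $v$ may depend on them as well. Indeed, conditioning on $\chi$ preserves stationarity and, $W$ being convex, does not increase the energy.

Our object of study is the vector space
\[
\cN=\{M:\ W_*(M)=0\}.
\]
Jensen's inequality gives $W_*(M)\ge2\mu_1|M^a|^2$, so $\cN\subset\Sym$. Since $T$ vanishes on rank-one matrices, ellipticity is lost if and only if $n\otimes n\in\cN$ for some unit vector $n$. We then speak of \emph{loss in direction $n$}. The extreme case $\cN=\Sym$ holds if and only if $\LL_*$ is the isotropic tensor $\underline\LL$ with Lam\'e coefficients $(\lambda,\mu)=(-2\mu_1,\mu_1)$.

A planar microstructure is \emph{Lipschitz} if the strong phase $S$ and the weak phase $U$ are disjoint open sets, $\Gamma=\R^2\setminus(S\cup U)$ is locally a Lipschitz graph, and $S$ and $U$ lie locally on opposite sides of it. Microstructures of classes A, B and C are Lipschitz by definition, and the bounds on the diameters are deterministic.

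We record two planar inequalities. If $J$ is the rotation by $\pi/2$, then $W_2(F)\ge c|(JF)^s|^2$. Korn's inequality for $Ju$ therefore gives, on any bounded Lipschitz domain $G$,
\begin{equation}\label{korn}
\inf_{r\in\mathcal R}\|u-r\|_{H^1(G)}^2\le C_G\int_GW_2(\nabla u),\qquad \mathcal R=\{x\mapsto ax+b:\ a\in\R,\ b\in\R^2\}.
\end{equation}
Next, for $v$ compactly supported, or periodic with integrals taken over $Q$,
\begin{equation}\label{divcurl}
\int|\nabla v|^2=\int(\operatorname{div}v)^2+(\operatorname{curl}v)^2\le C\int W(\nabla v)+2\int_U|\nabla v|^2 .
\end{equation}

\section{Main results}\label{s:results}

We begin with the restrictions that hold for all periodic Lipschitz microstructures.

\begin{theorem}\label{t:rigid}
Let $\chi$ be periodic and Lipschitz.
\begin{itemize}
\item[(i)] We have $\dim\cN\le1$. Thus ellipticity is lost in at most one direction $\pm n$, and in none if $\LL_*$ is invariant under a rotation other than $\pm\Id$.
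\item[(ii)] If $\Gamma$ fails to be a real-analytic curve near some point, then $\cN=\{0\}$ and $\Lambda_6>0$.
\item[(iii)] If $U$ has no bounded component, then ellipticity is lost if and only if $\chi$ is a laminate with $\theta_1=\frac12$. In particular there is no loss in class A.\qed
\end{itemize}
\end{theorem}

Once bounded weak inclusions are allowed, everything that (i) permits does occur.

\begin{theorem}\label{t:flex}
Let $\theta_1\in(0,1)$ and $M\in\Sym$. There are a periodic microstructure of class B and a periodic non-laminate of class C, both with volume fraction $\theta_1$ and real-analytic interfaces, for which $\cN=\R M$. For $M=n\otimes n$ they lose ellipticity in direction $n$. For $M=0$ they satisfy $\Lambda_6=0$.\qed
\end{theorem}

With a single inclusion per cell the exceptional shapes can be listed.

\begin{theorem}\label{t:single}
Fix a unit vector $n$ and $\theta_1\in(0,1)$. Among the periodic Lipschitz microstructures with volume fraction $\theta_1$ whose weak phase consists of the integer translates of one bounded component,
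\begin{itemize}
\item if $\theta_1\le\frac12$, none loses ellipticity in direction $n$;
\item if $\theta_1>\frac12$, exactly one does, up to translation, and its inclusion is convex.\qed
\end{itemize}
\end{theorem}

These shapes are periodic E-inclusions in the sense of \cite{LJL}, where their existence is proved. What is new is their role in the loss of ellipticity.

Without regularity, the bound $\dim\cN\le1$ fails as badly as possible. Let $X$ be the set of measurable $\chi:Q\to\{0,1\}$ with mean $\theta_1$, extended periodically. It is complete for the $L^1$ distance.

\begin{theorem}\label{t:generic}
Let $d\ge2$ and $\theta_1\in(0,1)$, and assume \eqref{condd}. Then $\LL_*=\underline\LL$ for all $\chi$ in a dense $G_\delta$ subset of $X$.\qed
\end{theorem}

For $d=3$, loss of ellipticity was obtained in \cite{BP} by a reiterated lamination of three materials. Theorem~\ref{t:generic} uses two materials and one homogenization.

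We now consider random media. We say that $\chi$ has a \emph{finite range of dependence} if its restrictions to any two sets further apart than some fixed distance are independent.

\begin{theorem}\label{t:random}
For every $\theta_1\in(0,1)$, each of the classes A, B and C contains a stationary mixing microstructure with polygonal interfaces, volume fraction $\theta_1$ and $\LL_*=\underline\LL$. In classes B and C, its restrictions to the cells $z+Q$, $z\in\Z^2$, can be taken independent and identically distributed.\qed
\end{theorem}

The example of class A shows that the Ne\v{c}as inequality cannot be removed from \cite[Corollary~3.4]{GR}. The other two satisfy the assumptions (B1)--(B3), respectively (C1), (C2), (C3-a), of \cite{GR}. Under these assumptions $\Lambda_6>0$ excludes loss \cite[Theorem~2.7, Propositions~3.5 and~3.8]{GR}. Hence $\Lambda_6=0$ in both examples, which answers the question left open in these two propositions. In class A, independence does make a difference.

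\begin{theorem}\label{t:perco}
A stationary microstructure of class A with a finite range of dependence satisfies $\cN\subset\R\Id$. In particular it does not lose ellipticity.\qed
\end{theorem}

The inclusions in Theorem~\ref{t:random} can be arbitrarily small. For inclusions of fixed size, the outcome depends on their shape: squares never lead to loss, whereas discs may lead to total loss.

\begin{theorem}\label{t:shapes}
Consider stationary ergodic microstructures whose weak inclusions are rigid copies of finitely many bounded Lipschitz domains and lie at mutual distance at least $\delta>0$.
\begin{itemize}
\item[(i)] If none of these domains has a real-analytic boundary, then $\Lambda>0$. Consequently $\Lambda_6>0$ and there is no loss.
\item[(ii)] There is such a microstructure with $\LL_*=\underline\LL$ in which all inclusions are unit discs and $\delta=1$.\qed
\end{itemize}
\end{theorem}

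\section{Proofs: Periodic Lipschitz microstructures}\label{s:periodic}

\subsection{Soft modes}

Call $\psi\in H^2_{\rm loc}$ a \emph{soft mode} if $W(\nabla^2\psi)=0$ almost everywhere. By \eqref{W} this means that $\Delta\psi=0$ in $S$ and $\nabla^2\psi\in\R\Id$ in $U$. Since third derivatives commute, $\nabla^2\psi$ is then a constant $a_I\Id$ on each component $I$ of $U$. For a Lipschitz microstructure, $\Delta\psi$ is thus locally bounded and $\psi\in C^1$. Part (b) below is the easy Lipschitz case of Sakai's theorem on Schwarz functions \cite{Sa}.

\begin{lemma}\label{l:local}
Let $\psi$ be a soft mode near a point $x_0$ of a Lipschitz interface $\Gamma$, with $\nabla^2\psi=a\Id$ on the weak side.
\begin{itemize}
\item[(a)] If $a=0$, then $\psi$ is affine near $x_0$.
\item[(b)] If $a\ne0$, then near $x_0$ the curve $\Gamma$ is real-analytic, and $\nabla^2\psi|_S$ extends continuously to $\Gamma$, where its eigenvalues are $\pm a$.
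\end{itemize}
\end{lemma}

\begin{proof}
If $a=0$, then $\psi$ is harmonic near $x_0$ and affine on an open set, which gives (a).

Let $a\neq0$. Subtracting an affine function, we may assume $\psi=\frac a2|x|^2$ on the weak side. Then $F=(\partial_1\psi-i\partial_2\psi)/a$ is holomorphic on the strong side, continuous up to $\Gamma$, and equal to $x_1-ix_2$ on $\Gamma$. Map the upper half-plane conformally onto a Jordan domain that coincides with $S$ near $x_0$. The map $f$ extends homeomorphically to the boundary, and we arrange that $f(0)=x_0$. Set $g=F\circ f$. On a real interval around $0$ we have $g=\bar f$, so $f+g$ and $i(f-g)$ are real there. By reflection, $f$ and $g$ are holomorphic near $0$.

If $f'(0)=0$, the images of the rays of the upper half-plane leave $x_0$ in all directions but at most one. This is impossible, since $U$ contains a cone with vertex $x_0$. So $f'(0)\ne0$, the curve $\Gamma$ is analytic, and $F=g\circ f^{-1}$ extends across it with $|F'|=|g'|/|f'|=1$ on $\Gamma$. The eigenvalues of $\nabla^2\psi$ in $S$ are $\pm|aF'|$.
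\end{proof}

Call $\psi$ \emph{$M$-periodic} if $\psi-q_M$ is $\Z^2$-periodic. The mean of its Hessian is then $M$.

\begin{lemma}\label{l:modes}
Let $\chi$ be periodic and Lipschitz.
\begin{itemize}
\item[(a)] A non-affine soft mode on $\R^2$ has $a_I\neq0$ for every $I$. Modulo affine functions, the soft modes on $\R^2$ form a space of dimension at most one.
\item[(b)] A symmetric matrix $M$ belongs to $\cN$ if and only if there is an $M$-periodic soft mode. Moreover, $\Lambda_6=0$ if and only if there is a nonconstant periodic soft mode.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $O$ be the open set of points near which $\psi$ is affine. A limit point of $O$ in $S\cup U$ lies in $O$, by analyticity of $\psi$. At a limit point on $\Gamma$, the Hessian vanishes on one side of $\Gamma$. Then $a=0$ by Lemma~\ref{l:local}(b), and the point lies in $O$ by Lemma~\ref{l:local}(a). So $O$ is empty or equal to $\R^2$. Hence, for any fixed $I$, the linear form $\psi\mapsto a_I$ is injective modulo affine functions.

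(b) Apply Korn's second inequality to $Jv$ on the Lipschitz subset $U/\Z^2$ of the torus. Together with \eqref{divcurl}, it gives for periodic $v$
\[
\|v\|_{H^1(Q)}^2\le C\int_QW(\nabla v)+C\|v\|_{L^2(Q)}^2 .
\]
The last term is compact. Writing $W(F)=|W^{1/2}F|^2$, Peetre's lemma shows that $v\mapsto W^{1/2}\nabla v$ has closed range in $L^2$. Therefore the infimum \eqref{Wstar} is attained, and $\Lambda_6>0$ unless the kernel of this map contains a nonconstant field. Finally, if $W(M+\nabla v)=0$ and $v$ has mean zero, then $\nabla v$ is symmetric, so $v=\nabla\phi$ with $\phi$ periodic, and $q_M+\phi$ is a soft mode. The converse implications follow by taking $v=\nabla(\psi-q_M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rigid}}

The bound $\dim\cN\le1$ follows from Lemma~\ref{l:modes}. If $\LL_*$ is invariant under a rotation $R\neq\pm\Id$ and $n\otimes n\in\cN$, then $\cN$ also contains the independent matrix $Rn\otimes Rn$. This proves (i). Part (ii) follows from Lemmas~\ref{l:modes} and~\ref{l:local}(b).

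For (iii), let $\psi=q_{n\otimes n}+\phi$ be a soft mode with $\phi$ periodic, and let $I$ be a component of $U$. It is unbounded, and only finitely many components meet $\overline Q$, so $I+z=I$ for some $z\in\Z^2\setminus\{0\}$. On $I$, the function $\phi$ is a polynomial with period $z$, whence $z\cdot\nabla\phi=0$ and $(a_I\Id-n\otimes n)z=0$. Since $a_I\ne0$, the vector $z$ is parallel to $n$ and $a_I=1$.

Thus $\partial_n\phi$ is continuous, periodic, zero on $U$ and harmonic in $S$. By the maximum principle it vanishes. Hence $\Delta\psi=2(1-\chi)$ is invariant along $n$ and has mean $1$, so $\chi$ is a laminate with $\theta_1=\frac12$. Conversely, for such a laminate $n\otimes n+(1-2\chi)Jn\otimes Jn$ is the Hessian of an $n\otimes n$-periodic soft mode.\qed

\subsection{A double obstacle problem}

Regularity for obstacle problems is classical. We need the exact constant in the Hessian bound, because it makes contact sets convex.

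\begin{lemma}\label{l:obstacle}
Let $\psi_-<\psi_+$ be continuous and $M$-periodic on $\R^2$, with $\nabla^2\psi_+\le\kappa\Id$ and $\nabla^2\psi_-\ge-\kappa\Id$ in the sense of distributions. There is an $M$-periodic $\psi\in C^{1,1}$ such that $-\kappa\Id\le\nabla^2\psi\le\kappa\Id$ and
\begin{equation}\label{obst}
\psi_-\le\psi\le\psi_+,\qquad \Delta\psi\ge0\ \text{ in }\{\psi>\psi_-\},\qquad \Delta\psi\le0\ \text{ in }\{\psi<\psi_+\}.
\end{equation}
A continuous $M$-periodic solution of \eqref{obst} that is not harmonic on $\R^2$ is the only such solution.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the operator norm. Averaging the hypotheses gives $\|M\|\le\kappa$. Mollify the obstacles at scale $\delta$, keeping their names, and let $\beta(s)=\delta^{-1}\max(s,0)^3$. Minimizing the associated coercive convex functional gives an $M$-periodic solution of
\[
\Delta\psi=\beta(\psi-\psi_+)-\beta(\psi_--\psi),
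\]
which is $C^4$ by Schauder theory.

Suppose that $m=\max\|\nabla^2\psi\|>\kappa$, and let $x$ be a maximum point. At $x$ we have $\psi>\psi_-$ or $\psi<\psi_+$, and by symmetry we assume the former. Near $x$ we then have $\Delta\psi=\beta(\psi-\psi_+)\ge0$. As there are only two eigenvalues, $\partial_{ee}\psi(x)=m$ for some unit vector $e$. Since $\beta''\ge0$,
\[
\Delta\partial_{ee}\psi\ge\beta'(\psi-\psi_+)\,(\partial_{ee}\psi-\kappa)\ge0\qquad\text{near }x .
\]
By the strong maximum principle $\partial_{ee}\psi=m$ near $x$. Then $\beta'(\psi-\psi_+)=0$ there, and so $\Delta\psi=0$ there. The set of maximum points is thus open and closed, and $\psi$ is harmonic on $\R^2$. This forces $\nabla^2\psi=M$, contradicting $m>\kappa$.

Hence $\|\nabla^2\psi\|\le\kappa$. At each point at most one penalty term is nonzero, so both are at most $2\kappa$. The obstacles are therefore violated by at most $(2\kappa\delta)^{1/3}$. As $\delta\to0$, a subsequence converges in $C^1$ to a solution of \eqref{obst}.

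Let $\psi,\psi'$ be two solutions with $\max(\psi-\psi')>0$. On $\{\psi>\psi'\}$ we have $\Delta\psi\ge0\ge\Delta\psi'$. By the strong maximum principle $\psi-\psi'$ is a positive constant, and then both functions are harmonic.
\end{proof}

\subsection{Proof of Theorem~\ref{t:single}}

Write $q=q_{n\otimes n}$, $a=1/(2\theta_2)$ and $H=a\Id-n\otimes n$. For $a>1$ we use the obstacles
\[
\psi_+=q+\min_{z\in\Z^2}q_H(\cdot-z),\qquad \psi_-=q-C,
\]
with $C$ large. They satisfy the hypotheses of Lemma~\ref{l:obstacle} with $\kappa=a$.

\step{1}{Necessity and uniqueness.}
Let $\psi=q+\phi$ be a soft mode with $\phi$ periodic. The constants $a_I$ agree by periodicity, and they equal $a$ because $\Delta\psi$ has mean $1$. By Lemma~\ref{l:local}(b) and the maximum principle for the periodic harmonic functions $\partial_{ee}\psi$ in $S$, we have $\nabla^2\psi\le a\Id$ almost everywhere. Averaging $\partial_{nn}\psi$ gives $a\ge1$. If $a=1$, then $\partial_{nn}\phi=0$, so the bounded function $\phi$ is invariant along $n$. So is $U$, which is impossible. Thus $a>1$, that is, $\theta_1>\frac12$.

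Now $H$ is invertible. After translating $\chi$ and $\phi$ and adding a constant, $\phi=q_H(\cdot-z)$ on the inclusion $I+z$ for every $z$. The concave function $\phi-q_H(\cdot-z)$ vanishes on an open set, so it is nonpositive. Hence $\psi\le\psi_+$, with equality on $\overline U$, and $\psi$ solves \eqref{obst} for all large $C$. By Lemma~\ref{l:obstacle} this determines $\psi$, and therefore $U$.

\step{2}{Existence.}
Let $a>1$, and let $\psi=q+\phi$ be given by Lemma~\ref{l:obstacle}. It touches $\psi_+$, since $\Delta\psi$ has positive mean. The oscillation of $\phi$ is bounded in terms of $a$, so $\psi>\psi_-$ if $C$ is large. The set $K_z=\{\phi=q_H(\cdot-z)\}=K_0+z$ is the zero set of a nonnegative coercive convex function, hence compact and convex. These sets are disjoint, because $\nabla\phi=H(\cdot-z)$ on $K_z$. Almost everywhere, $\Delta\psi$ equals $2a$ on their union and $0$ outside it, so $|K_0|=\theta_2$. Take for $U$ the union of their interiors. Then $\psi$ is a soft mode, and $n\otimes n\in\cN$.\qed

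\subsection{Proof of Theorem~\ref{t:flex}}

By Lemmas~\ref{l:local} and~\ref{l:modes}, it suffices to find a Lipschitz microstructure of the required class and volume fraction that carries a non-affine $M$-periodic soft mode. We fill most of the cell with coated discs, and then correct the field between them with many small convex inclusions.

\step{1}{The obstacles.}
Fix $\eta\in(0,\frac14)$ with $4\eta^2+2\eta<\theta_2<(1-2\eta)^3$. Choose finitely many discs $B_j=B(c_j,R_j)$ with disjoint closures in $Q$ and total area greater than $1-\eta$. Let $\zeta_j$ be cut-off functions with disjoint supports in $Q$ and $\zeta_j=1$ on $B_j$. For $t\in[\eta,1-\eta]$ put
\[
p_t(r)=\frac{r^2-t^2}{2t^2}+\log t,\qquad
g_t(r)=\begin{cases}p_t(r)&r\le t,\\ \log r&r\ge t,\end{cases}\qquad w_t=p_t-g_t .
\]
The function $w_t$ is convex, zero on $[0,t]$ and positive beyond. With $r_j=|x-c_j|/R_j$, define on $Q$
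\[
\Psi=\sum_j\zeta_jR_j^2\,g_t(r_j)+\Big(1-\sum_j\zeta_j\Big)q_M,\qquad
\Phi=\sum_j\zeta_jR_j^2\,p_t(r_j)+\Big(1-\sum_j\zeta_j\Big)(q_M+1),
\]
and extend both $M$-periodically. From now on the $B_j$ include their integer translates, and $G$ is the complement of their union. We have $\Phi\ge\Psi$, with equality exactly on the cores $\{r_j\le t\}$. In $B_j$ the function $\Psi$ is subharmonic, and it is harmonic outside the core.

Fix $\kappa$ such that $\|\nabla^2\Psi\|,\|\nabla^2\Phi\|\le\kappa-2$ for all $t$. For $\e>0$, let $Y\subset G$ be periodic, locally finite and $\e$-dense in $G$. For $y\in Y$ set
\[
P_y^\pm(x)=\Psi(y)+\nabla\Psi(y)\cdot(x-y)\pm\big(\tfrac\kappa2|x-y|^2+\e^2\big).
\]
Taylor's formula gives
\begin{equation}\label{taylor}
|x-y|^2+\e^2\le\pm(P_y^\pm-\Psi)(x)\le(\kappa-1)|x-y|^2+\e^2 .
\end{equation}
The obstacles $\psi_+=\min(\Phi,\min_yP_y^+)$ and $\psi_-=\max_yP_y^-$ are $M$-periodic, and $\psi_-<\Psi\le\psi_+$. Let $\psi=\psi^t$ be given by Lemma~\ref{l:obstacle}.

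We claim that
\begin{equation}\label{close}
|\psi-\Psi|\le\kappa\e^2 .
\end{equation}
On $G$ this follows from \eqref{taylor}. In $B_j\cap\{\psi>\Psi+\kappa\e^2\}$ we have $\psi>\psi_-$ and $\Phi>\Psi$, so $\Delta\psi\ge0=\Delta\Psi$. In $B_j\cap\{\psi<\Psi-\kappa\e^2\}$ we have $\psi<\psi_+$, so $\Delta\psi\le0\le\Delta\Psi$. Both sets are empty by the maximum principle, which proves \eqref{close}. As the Hessians are bounded, $\psi-\Psi\to0$ in $C^1$ when $\e\to0$, uniformly in $t$. Below, $\e$ is small, independently of $t$.

\step{2}{The small inclusions.}
The function $\psi$ is harmonic outside the contact sets $K=\{\psi=\Phi\}$ and $K_y^\pm=\{\psi=P_y^\pm\}$. Since $\pm(P^\pm_y-\psi)$ is nonnegative and convex, $K_y^\pm$ is convex. By \eqref{taylor} and \eqref{close} it lies in $B(y,\sqrt\kappa\,\e)$. Sets with opposite signs are disjoint, by \eqref{taylor}. If $K_y^\pm$ meets $K_{y'}^\pm$ with the same sign, equality of the gradients at a common point gives
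\[
\kappa|y-y'|=|\nabla\Psi(y)-\nabla\Psi(y')|\le(\kappa-2)|y-y'|,
\]
so $y=y'$.

\step{3}{The large inclusions.}
Let $\rho=\eta/12$. For small $\e$, \eqref{close} confines $K$ to the discs $\{r_j<t+\rho\}$, and the $K_y^\pm$ avoid the discs $\{r_j\le t+2\rho\}$. We show that $K\cap B_j$ is star-shaped, by the directional monotonicity argument of \cite{Ca}.

Rescale so that $B_j$ is the unit disc, and let $w=\Phi-\psi\ge0$. It is $C^1$-close to $w_t(|x|)$, and $\Delta w=2t^{-2}$ in $\{w>0\}\cap B(0,t+2\rho)$. For $|x_*|\le t-\eta/2$, consider
\[
h=(x-x_*)\cdot\nabla w-3w .
\]
With $w_t(|x|)$ in place of $w$, this expression is nonnegative on $B(0,t+2\rho)$. Indeed, it vanishes for $|x|\le t$, and for $t\le|x|\le t+\eta/6$ its first term is at least $\frac\eta2w_t'$, while $w_t\le\frac\eta6w_t'$ by convexity. Hence $h>-\rho^2/2$ on the closed disc of radius $t+2\rho$ when $\e$ is small.

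Suppose that $h(x_1)<0$ with $|x_1|\le t+\rho$. Since $h=0$ wherever $w=0$, we have $w(x_1)>0$. In $\{w>0\}\cap B(x_1,\rho)$ we have $\Delta h=-2t^{-2}\le-2$. So $h+\frac12|x-x_1|^2$ is superharmonic in this set, nonnegative on its boundary and negative at $x_1$, which is absurd.

Thus $h\ge0$ on $B(0,t+\rho)$. It follows that $w(x_*)=0$ and that $w$ is nondecreasing along rays from $x_*$ in this disc. The compact set $K\cap B_j$ therefore contains $B(0,t-\eta/2)$ and is star-shaped with respect to each point of that disc. Hence it is the closure of a Lipschitz Jordan domain.

\step{4}{Class B and the volume fraction.}
Let $U^t$ be the union of the interiors of all contact sets. Those with empty interior are null sets and are counted in the strong phase. The others form a locally finite family of disjoint closed Lipschitz Jordan domains, so the microstructure is of class B. The function $\psi^t$ is a non-affine soft mode for it. For small $\e$,
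\[
(1-\eta)(t-\eta)^2\le|U^t\cap Q|\le(t+\eta)^2+2\eta .
\]
So $|U^t\cap Q|$ is below $\theta_2$ for $t=\eta$ and above $\theta_2$ for $t=1-\eta$. It remains to check that it is continuous in $t$.

The obstacles depend continuously on $t$, and \eqref{obst} is stable under uniform convergence. By compactness and uniqueness, $t\mapsto\psi^t$ is continuous for uniform convergence. With $K^\pm=\bigcup_yK^\pm_y$ we have, almost everywhere,
\[
\Delta\psi^t=2t^{-2}\mathbf 1_K+2\kappa\mathbf 1_{K^+}-2\kappa\mathbf 1_{K^-}.
\]
The sets $K,K^+,K^-$ are disjoint and compact in the torus, and for nearby parameters they stay in any prescribed neighbourhoods. Testing $\Delta\psi^t$ with a smooth function equal to $1$ near one of them and to $0$ near the other two shows that each area is continuous.

\step{5}{Class C.}
Start from an example of class B with weak fraction $\theta_2'\in(\theta_2,1)$. Choose finitely many discs $B(c,R)$ with disjoint closures in $U\cap Q$ and total area greater than $\theta'_2-\theta_2$. In each of them $\psi$ is $\frac a2|x-c|^2$ plus an affine function. Replace the quadratic term by $aR^2\big(g_\tau(|x-c|/R)+\frac12\big)$, and make the annulus $\{\tau R<|x-c|<R\}$ strong. Doing so periodically yields a soft mode for a non-laminate of class C. A suitable $\tau\in(0,1)$ gives the weak fraction $\theta_2$.\qed

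\section{Proofs: Loss in all directions}\label{s:total}

\subsection{Proof of Theorem~\ref{t:generic}}

A small weak ball acts as a point source of arbitrary strength at almost no cost. We exploit this with the coated spheres of \cite{Ha}.

\begin{lemma}\label{l:coated}
Let $O\subset\R^d$ be open and bounded, and let $\e>0$. There are finitely many balls $B_j=B(c_j,R_j)$ with disjoint closures in $O$ such that the following holds for all small $\rho>0$. If $\chi=0$ on the cores $B(c_j,\rho)$ and $\chi=1$ on the rest of the $B_j$, then for every smooth $\psi$ there is a Lipschitz field $v$, vanishing outside the $B_j$, with
\[
\int_OW_\chi(\nabla^2\psi+\nabla v)\le\e\|\psi\|^2_{C^3(\overline O)} .
\]
\end{lemma}

\begin{proof}
Take balls of radius at most $\delta$ that cover $O$ up to measure $\delta$, and $\rho$ so small that the cores have total measure at most $\delta$. In $B_j$ set
\[
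v(x)=\frac{\Delta\psi(c_j)}d\Big(\frac{R_j^d}{\max(|x-c_j|,\rho)^d}-1\Big)(x-c_j).
\]
In the shell, $\nabla v$ is symmetric with trace $-\Delta\psi(c_j)$, so the integrand is at most $C\delta^2\|\psi\|_{C^3}^2$. In the core, $\nabla v\in\R\Id$ does not contribute to $W_2$. So outside the shells the integrand is at most $C\|\psi\|^2_{C^2}$, on a set of measure at most $2\delta$. Choose $\delta$ small.
\end{proof}

For $\chi\in X$ and $\psi\in C^\infty(\overline Q)$, let
\[
\mathcal E(\chi,\psi)=\inf_{v\in H^1_0(Q)}\int_QW_\chi(\nabla^2\psi+\nabla v).
\]
For fixed $v$ the integral is continuous in $\chi\in X$. So $\{\chi:\mathcal E(\chi,\psi)<\e\}$ is open, and we show that it is dense.

Given $\chi\in X$ and a small $\delta>0$, choose a closed cube $Q'\subset Q$ with $|Q\setminus Q'|<\delta$, and $\zeta\in C_c^\infty(Q)$ equal to $1$ on $Q'$. Replacing $\psi$ by $(1-\zeta)\psi$ does not change $\mathcal E(\cdot,\psi)$, so we may assume that $\psi=0$ on $Q'$. Modify $\chi$ in $O=Q\setminus Q'$ according to Lemma~\ref{l:coated}, so that the energy is below $\e$. The test field vanishes in $Q'$, so we can restore the volume fraction there at no cost. In total $\chi$ has changed on a set of measure at most $2\delta$.

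Let $\psi$ run through a countable set that is dense for the $H^2(Q)$ norm, and let $\e=1/k$. The map $\psi\mapsto\mathcal E(\chi,\psi)^{1/2}$ is a seminorm bounded by $C\|\psi\|_{H^2}$. Baire's theorem therefore gives a dense $G_\delta$ set of $\chi\in X$ such that
\begin{equation}\label{soft}
\mathcal E(\chi,\psi)=0\qquad\text{for all }\psi\in C^\infty(\overline Q).
\end{equation}
Since $W_*(M)\le\mathcal E(\chi,q_M)$, these $\chi$ satisfy $\cN=\Sym$.\qed

\subsection{Proof of Theorem~\ref{t:random}}

We assemble the media from tiles that approximate \eqref{soft}. Rare tiles will be extremely soft. Throughout, $M$ runs through a fixed basis of $\Sym$, and we show that $W_*(M)=0$.

\step{1}{The tiles.}
A \emph{tile} is an element of $X$, viewed as a pattern on $Q$. It is of type A (respectively B) if its strong (respectively weak) phase is a finite union of squares with disjoint closures in $Q$. It is of type C if it is as in type B, except that one weak square has a concentric strong square hole. Any tiling of the plane by tiles of one type belongs to the class of the same name. We claim that each type contains a sequence $(\tau_m)$ with the following property.
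\begin{itemize}
\item[(T)] For all $\psi\in C^\infty(\overline Q)$ and $\e>0$ there is one $v\in H^1_0(Q)$ such that $\int_QW_{\tau_m}(\nabla^2\psi+\nabla v)\le\e$ for all large $m$.
\end{itemize}

It suffices that $\tau_m\to\chi_\infty$ in $L^1$, where $\chi_\infty\in X$ satisfies \eqref{soft}. Cut $Q$ into $4^m$ equal squares, and let $f_m$ be the function equal on each to the mean of $\chi_\infty$. For type A, put in each square a concentric strong square occupying the fraction $(1-\frac1m)f_m+\frac{\theta_1}m\in(0,1)$. The mean is $\theta_1$, and
\[
\|\tau_m-\chi_\infty\|_{L^1}\le2\int_Q\min(f_m,1-f_m)+\frac1m\to0 .
\]
For type B exchange the phases. For type C, also open a tiny hole in one square and enlarge that square to keep the area.

\step{2}{A Runge approximation.}
Let $D$ be an open square, $K\subset D$ a finite union of disjoint closed squares, and $O\subset D\setminus K$ a nonempty open set. We claim that for every $\e>0$ there is $\phi\in C_c^\infty(D)$ such that $\psi=q_M+\phi$ satisfies
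\begin{equation}\label{runge}
\psi=0\ \text{ on }K,\qquad \int_{D\setminus O}|\Delta\psi|^2\le\e .
\end{equation}
Start with any $\phi$ equal to $-q_M$ near $K$, and let $V=D\setminus K$. It is enough to know that the Laplacians of functions in $C_c^\infty(V)$ are dense in $L^2(V\setminus O)$. An element of their orthogonal complement, extended by zero to $O$, is harmonic in the connected set $V$ and vanishes on $O$. So it is zero.

\step{3}{Classes B and C.}
Give the cells independent marks $k(z)\ge1$ with $\P(k(z)=k)=2^{-k}$. Put the tile $\tau_{m_{k(z)}}$ in the cell $z+Q$. The indices $m_1<m_2<\cdots$ are chosen inductively.

Suppose that $m_1,\dots,m_{k-1}$ are known. Choose $N$ such that the block $D=(0,N)^2$ contains a cell of mark at least $k$ with probability at least $1-\frac1k$. The truncated marks $\min(k(z),k)$ have finitely many configurations in $D$. For each configuration in which the value $k$ appears, apply Step~2 with $\e=\frac1k$. Here $O$ is the union of the open cells of mark at least $k$, and $K$ is the union of the closed weak squares, holes included, in the other cells. This produces finitely many functions $\psi$, which depend only on $m_1,\dots,m_{k-1}$. By (T), choose $m_k$ so that each of them has, on each cell $z+Q\subset O$, a corrector $v_z\in H^1_0(z+Q)$ of energy at most $\frac1k$ for all the tiles $\tau_m$, $m\ge m_k$.

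Set $v=\nabla\phi+\sum_zv_z$ in $D$, and $v=0$ if $D$ has no cell of mark at least $k$. Then $v\in H^1_0(D)$ is a function of the truncated marks in $D$. In the first case, the energy density vanishes on $K$, and $D\setminus(K\cup O)$ is strong up to a null set. So \eqref{W} and \eqref{runge} give, whatever the later indices,
\[
N^{-2}\,\E\int_DW(M+\nabla v)\le\frac Ck .
\]
Use this rule in every block of the grid $y+N\Z^2$, and average the resulting fields over $y\in\{0,\dots,N-1\}^2$. The average is $\Z^2$-stationary. By convexity $W_*(M)\le C/k$ for every $k$.

\step{4}{Class A.}
Let $N_k=4^k$ for $k\ge1$. Let $b_{k,z}$, $z\in\Z^2$, be Bernoulli variables of mean $k/N_k^2$, all independent. If $b_{k,z}=1$, we call $z+(0,N_k)^2$ a \emph{$k$-block}, and the union of its cells adjacent to its boundary a \emph{$k$-frame}. A given cell lies in a $k$-frame with probability at most $4k/N_k$, which is summable. It lies in no $k$-block with probability at most $e^{-k}$.

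Mark each cell with the largest $k$ for which it lies in a $k$-frame, or with $0$ if there is none. Put the type A tile $\tau_{m_k}$ in the cells of mark $k$, where $m_0<m_1<\cdots$ are chosen below. This medium is a factor of an i.i.d.\ field, hence mixing.

Fix $k$ and $\zeta\in C_c^\infty((0,N_k)^2)$ equal to $1$ on $[1,N_k-1]^2$. With $\zeta_z=b_{k,z}\zeta(\cdot-z)$ and $\prec$ the lexicographic order, define the stationary function
\[
\phi=-\sum_z\zeta_z\prod_{z'\prec z}(1-\zeta_{z'})\,q_M(\cdot-z).
\]
On a cell outside the $k$-frames, each $\zeta_z$ is identically $0$ or $1$. So $M+\nabla^2\phi=0$ there if the cell lies in a $k$-block, and $\phi=0$ otherwise. The restriction of $\phi$ to a cell has finitely many possible values, and cells in $k$-frames have mark at least $k$. By (T), if $m_k$ is large we can add to $\nabla\phi$ a corrector in each of these cells that brings its energy below $\frac1k$. Hence $W_*(M)\le\frac1k+Ce^{-k}$ for every $k$.\qed

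\subsection{Proof of Theorem~\ref{t:shapes}(ii)}

Again $M$ runs through a basis of $\Sym$. For small $\sigma>0$ let $O=Q\setminus[\sigma,1-\sigma]^2$, and take $\zeta\in C^\infty_c(Q)$ equal to $1$ on $Q\setminus O$. Apply Lemma~\ref{l:coated} to $\psi=(1-\zeta)q_M$ with $\rho=1/N$, where $N$ is a large integer. Subtract $\nabla(\zeta q_M)$ from the resulting field, dilate by $N$, and repeat $N\Z^2$-periodically. We obtain a \emph{layer}, which consists of
\begin{itemize}
\item the frames $N(O+\Z^2)$, whose $3$-neighbourhood has density at most $5\sigma$;
\item weak unit discs in the frames, at mutual distance at least $1$, the rest of the frames being strong;
\item a periodic Lipschitz field $v$ such that $M+\nabla v$ vanishes outside the frames and has mean energy at most $\sigma$.
\end{itemize}

Choose layers $k=1,2,\dots$ inductively, with pairwise coprime $N_k$ and
\[
\sigma_l\le2^{-l}\big(1+\max_{k<l}H_k^2\big)^{-1},\qquad H_k=\max_M\|M+\nabla v_k\|_{L^\infty}.
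\]
Shift them by independent uniform elements of $(\Z/N_k\Z)^2$. By the Chinese remainder theorem, $\Z^2$ acts transitively on every finite product of these groups, so the system is ergodic.

Keep a disc of layer $k$ if it is at distance at least $1$ from the frames of all layers $l>k$. The kept discs form the weak phase, and they are at mutual distance at least $1$. In the frames of layer $k$, the medium agrees with that layer, except within distance $3$ of the frames of higher layers. Testing with $v_k$ gives
\[
W_*(M)\le\sigma_k+CH_k^2\sum_{l>k}\sigma_l\le C2^{-k}.
\]
Hence $\LL_*=\underline\LL$. In particular $\LL_*\neq\LL^1$, so the weak phase has positive volume fraction.\qed

\section{Proofs: Random media without loss}\label{s:noloss}

\subsection{Proof of Theorem~\ref{t:perco}}

Let $M\in\cN$ and $\xi\in\{e_1,e_2,e_1+e_2\}$. We prove that $J\xi\cdot M\xi=0$. All three vectors are then eigenvectors of $M$, so $M\in\R\Id$. Complete $\xi$ to a basis $(\xi,\xi')$ of $\Z^2$ with $\xi'\in\{e_1,e_2\}$, and write $x_z=z_1\xi+z_2\xi'$ for each \emph{site} $z\in\Z^2$. Let $v$ be any test field in \eqref{Wstar}, and set $u=Mx+v$. Constants below do not depend on $v$.

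\step{1}{A local estimate.}
Let $C_1$ bound the diameters of the strong inclusions. As $U$ is connected and unbounded, these are Jordan domains with disjoint closures. Two points of $U\cap B(x,r)$ can be joined in $U\cap B(x,r+C_1+1)$, by following the segment between them and going around the inclusions that it meets.

Let $R=2C_1+4$. For each $z$ choose a disc $D_z\Subset U\cap B(x_z,C_1)$. For each nearest neighbour $z'$ of $z$ choose a polygonal Lipschitz domain $G\Subset U\cap B(x_z,R)$ containing $D_z\cup D_{z'}$. In both cases we take the first admissible set in a fixed list of sets with rational data, translated by $x_z$. The choices are then measurable and stationary.

Let $r_z$ be the $L^2(D_z)$-projection of $u$ onto $\mathcal R$, and write $\|ax+b\|_z=|a|+|ax_z+b|$. By \eqref{korn} on $G$,
\begin{equation}\label{edge}
\|r_z-r_{z'}\|_z\le\kappa_z\,g_z,\qquad g_z^2=\int_{B(x_z,R)}W(\nabla u).
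\end{equation}
Here $\kappa_z<\infty$ is stationary and depends only on $\chi$ in $B(x_z,R)$. Call $z$ \emph{good} if $\kappa_z\le\kappa$, and \emph{bad} otherwise. The range of dependence of this site process does not depend on $\kappa$, and the probability of being bad tends to $0$ as $\kappa\to\infty$.

\step{2}{Percolation.}
We use the Peierls argument and planar duality; see \cite{Gr}. A $*$-path is a path that may also take diagonal steps. Any $n$ sites contain $cn$ independent ones. So we can fix $\kappa$ such that a given site starts a self-avoiding $*$-path of $n$ bad sites with probability at most $2^{-n}$.

Consider the rectangle $[-2^{j+2},2^{j+2}]\times[2^j,2^{j+1}]$ and its three rotations by multiples of $\pi/2$. Each is crossed lengthwise by a path of good sites, unless a bad $*$-path crosses it the other way. So, except with probability $C2^i2^{-2^i}$, all these crossings exist for all $j\ge i$. Those of generation $j$ then contain a circuit in $[-2^{j+1},2^{j+1}]^2$ that surrounds $(-2^j,2^j)^2$, and they meet those of generation $j+1$. All these circuits thus belong to one infinite good cluster.

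Let $s(z)$ be the first of the sites $z,z+e_1,z+2e_1,\dots$ that lies in an infinite good cluster. Let $\ell$ be the least $n$ such that a good path in $[-n,n]^2$ joins $s(0)$ to $s(e_1)$. On the event above, the circuit of generation $i$ meets the positive axis, so $s(0)$ and $s(e_1)$ lie in $[0,2^{i+1}]\times\{0\}$. Both are connected to infinity, hence to the circuit of generation $i+2$, and so $\ell\le2^{i+3}$. Therefore $\P(\ell\ge n)\le Ce^{-cn}$.

\step{3}{Conclusion.}
The field $h(z)=J\xi\cdot\big(r_{s(z)}(x_z)-Mx_z\big)$ is stationary. Since $J\xi\cdot r(\xi)=J\xi\cdot r(0)$ for all $r\in\mathcal R$,
\[
h(e_1)-h(0)=J\xi\cdot\big(r_{s(e_1)}-r_{s(0)}\big)(0)-J\xi\cdot M\xi .
\]
Sum \eqref{edge} along a self-avoiding good path, using $\|r\|_0\le C(1+|z|)\|r\|_z$. With the Cauchy--Schwarz inequality and stationarity we get
\[
\E\|r_{s(e_1)}-r_{s(0)}\|_0\le C\kappa\sum_z(1+|z|)\,\P(\ell\ge|z|_\infty)^{1/2}\,\E[g_0^2]^{1/2}
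\le C\Big(\E\int_QW(M+\nabla v)\Big)^{1/2}.
\]
In particular $h(e_1)-h(0)$ is integrable. An integrable difference of two variables with the same law has mean zero, as one sees by truncating both. Hence $|J\xi\cdot M\xi|$ is bounded by a constant times the right-hand side. The infimum over $v$ gives $|J\xi\cdot M\xi|\le CW_*(M)^{1/2}=0$.\qed

\subsection{Proof of Theorem~\ref{t:shapes}(i)}

Let $I$ be one of the shapes and $I'$ its $\delta/2$-neighbourhood, with $I$ weak and $I'\setminus I$ strong. We claim that for some $C$ and all smooth $u$,
\begin{equation}\label{ehrling}
\int_I|\nabla u|^2\le\frac14\int_{I'}|\nabla u|^2+C\int_{I'}W(\nabla u).
\end{equation}
Otherwise there are $u_k$ with $\int_I|\nabla u_k|^2=1$, $\int_{I'}|\nabla u_k|^2\le4$ and $\int_{I'}W(\nabla u_k)\to0$. Along a subsequence, $\nabla u_k$ converges weakly in $L^2(I')$ to a curl-free field $F$ with $W(F)=0$. By \eqref{korn} the convergence is strong in $L^2(I)$, and $F=a\Id$ there with $a\ne0$. Near each point of $\partial I$, the field $F$ is the Hessian of a soft mode. Lemma~\ref{l:local}(b) then shows that $\partial I$ is real-analytic, contrary to the assumption.

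Inequality \eqref{ehrling} is invariant under rigid motions, and the neighbourhoods $I'$ of distinct inclusions are disjoint. Summing over the inclusions and using \eqref{divcurl}, we obtain for $v\in C_c^\infty$
\[
\int|\nabla v|^2\le C\int W(\nabla v)+\frac12\int|\nabla v|^2 .
\]
Since $\int W(\nabla v)=\int\nabla v\cdot\LL\nabla v$, this proves $\Lambda>0$. By \cite[Proposition~2.5 and Theorem~2.7]{GR}, $\Lambda>0$ implies that $\Lambda_6>0$ and that $\LL_*$ is strictly strongly elliptic.\qed

\end{document}
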